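\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}

\def\mH{\mathcal{H}}
\def\mC{\mathcal{C}}
\def\mD{\mathcal{D}}
\def\mE{\mathcal{E}}
\def\mF{\mathcal{F}}
\def\mG{\mathcal{G}}
\def\bA{\mathbf{A}}
\def\bm{\mathbf{m}}
\def\bH{\mathbf{H}}
\def\bQ{\mathbf{Q}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Exact Canonical Form of Born-Infeld Inspired Gravity Coupled to
Scalar and Gauge Fields}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We eliminate the auxiliary metric from the canonical action of Born-Infeld
inspired gravity without expanding in the Born-Infeld coupling. For negative
coupling and any collection of scalar and Yang-Mills fields, we prove that the
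elimination has exactly one solution for arbitrarily large momenta and
gradients, provided that the potential stays below the Born-Infeld scale. The
matter Hamiltonian is analytic and is given by a max-min formula. For positive
coupling we show that no such global Hamiltonian exists. We construct it in an
explicit domain for any number of scalars, and we find the exact domain for one
scalar. For both signs we verify the Dirac algebra of constraints and prove a
positive energy theorem.
\end{abstract}
\end{titlepage}

\section{Introduction}\label{first}
General Relativity (GR) has passed very precise tests in vacuum, but much less
is known about the way in which gravity couples to dense matter. This is one
reason for interest in theories that leave the vacuum Einstein equations intact
and change only this coupling. A well studied example goes back to Eddington's
determinantal action \cite{Eddington} and is known as Born-Infeld inspired
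gravity \cite{Vollick,BF}, see \cite{Review} for a review. It contains one new
coupling constant $\kappa$, and both signs of $\kappa$ are used in the
literature.

This theory can be rewritten as GR for a second metric $q_{\mu\nu}$, while the
metric $g_{\mu\nu}$ that couples to matter becomes an auxiliary field
\cite{DS}. The resulting map to GR was developed for scalar fields in
\cite{AOOR} and for electrodynamics in \cite{DOO}, and it is related to
$T\bar T$-like deformations \cite{MNT}. To use the map one has to solve
nonlinear algebraic equations for $g_{\mu\nu}$. In the Lagrangian formulation
this cannot be done globally: already for one scalar and $\kappa>0$ the solution
found in \cite{AOOR} ends at a finite gradient.

On the Hamiltonian side, the constraints of homogeneous models were analyzed in
\cite{BCC}, and boundary terms and the ADM energy were studied in \cite{MORS}.
The closest work to ours is that of Kluso\v{n} \cite{Kluson}, who applied the
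Faddeev-Jackiw method \cite{FJ} to the full theory with scalar fields, see also
\cite{Kluson2,Fluids} for other couplings. He showed that the gravitational part
of the canonical action is that of GR, and that the matter part depends on the
spatial components $m_{ij}$ of $g_{\mu\nu}$. The six equations for $m_{ij}$ were
assumed in \cite{Kluson} to be solvable and were solved at leading order only.
The constraints were argued to be first class, but the bracket of two matter
Hamiltonians was not computed.

In this paper we treat these equations exactly, and we find that the answer
depends on the sign of $\kappa$. For $\kappa<0$ they have one and only one
solution for all values of momenta, gradients and gauge field strengths, and this
solution is never degenerate. The only condition is an upper bound on the
potential, which is also necessary. As far as we know this is the first global
result of this kind, and we will see that it has no counterpart for the
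Lagrangian of \cite{AOOR}. For $\kappa>0$, which is the sign used in
\cite{Kluson}, there are data with two solutions and data with none. Here we
construct the branch connected to GR for any number of scalars under an explicit
inequality, and we determine its exact boundary for one scalar. We then compute
the algebra of constraints to all orders in $\kappa$. Finally we show that the
matter Hamiltonian bounds the momentum density, which gives positivity of the
total energy for both signs.

The plan of the paper is the following. In section (\ref{second}) we derive the
canonical action and obtain these results in the order given above. They are
stated as (I)--(V) at the ends of the corresponding derivations. In section
(\ref{third}) we summarize them and list what remains open.

\section{Hamiltonian Formalism For Born-Infeld Gravity Coupled to Scalar and
Gauge Fields}\label{second}

\subsection{Canonical Action}
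We study the action
\begin{align}
S&=\frac{1}{\kappa}\int d^4x\left[\sqrt{-\det\bA}-\lambda\sqrt{-g}\right]+S_M\ ,
\qquad \bA_{\mu\nu}=g_{\mu\nu}+\kappa M_p^2R_{(\mu\nu)}(\Gamma)\ ,\nonumber\\
S_M&=-\int d^4x\sqrt{-g}\left(\frac12g^{\mu\nu}K_{AB}D_\mu\phi^AD_\nu\phi^B
+V+\frac14F^a_{\mu\nu}F^{a\mu\nu}\right)\ ,
\end{align}
where $\Gamma$ is an independent symmetric connection. There are $n\geq1$ scalars
with positive definite metric $K_{AB}(\phi)$ and potential $V(\phi)$. The gauge
group is compact, has dimension $d\geq0$ and preserves $K_{AB}$ and $V$. The
model of \cite{Kluson} has $d=0$ and $\kappa=1/(M_p^2M_{BI}^2)$. Our
normalizations differ from those used there, so we briefly rederive the canonical
action.

The expression $\frac12\sqrt{-q}\,(q^{\mu\nu}\bA_{\mu\nu}-2)$ is stationary in
$q_{\mu\nu}$ only at $q_{\mu\nu}=\bA_{\mu\nu}$, where it equals
$\sqrt{-\det\bA}$. After this replacement the equation for $\Gamma$ makes it the
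Levi-Civita connection of $q_{\mu\nu}$, and we obtain the form given in \cite{DS}
\begin{equation}
S=\int d^4x\left[\sqrt{-q}\left(\frac{M_p^2}{2}R(q)
+\frac{q^{\mu\nu}g_{\mu\nu}-2}{2\kappa}\right)
-\frac{\lambda}{\kappa}\sqrt{-g}\right]+S_M\ .
\end{equation}
As in \cite{Kluson} we take the surfaces of constant time to be spacelike for
both metrics. We denote the lapse, shift and spatial metric \cite{ADM} of
$q_{\mu\nu}$ by $\Omega,\Omega^i,h_{ij}$, and those of $g_{\mu\nu}$ by
$N,N^i,m_{ij}$. We also write $h=\det h_{ij}$, $m=\det m_{ij}$ and
\begin{equation}
N=\Omega\nu\ ,\qquad N^i=\Omega^i+\Omega\nu^i\ ,
\end{equation}
so that $q^{\mu\nu}g_{\mu\nu}=\nu^2-m_{ij}\nu^i\nu^j+h^{ij}m_{ij}$. The usual
Legendre transformations give
\begin{multline}\label{Scan}
S=\int d^4x\Big(\pi^{ij}\partial_th_{ij}+p_A\partial_t\phi^A
+E^{ai}\partial_tA^a_i\\
-\Omega(\mC+W)-\Omega^i(\mC_i+\mH_i)-A_0^a\mG^a\Big)\ .
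\end{multline}
Here $\mG^a$ are the Gauss constraints, and
\begin{equation}
\mC=\frac{2}{M_p^2\sqrt h}\Big(\pi^{ij}\pi_{ij}-\frac12\pi^2\Big)
-\frac{M_p^2}{2}\sqrt h\,{}^{(3)}R\ ,\qquad \mC_i=-2h_{ij}\nabla_k\pi^{jk}
\end{equation}
are the constraints of vacuum GR. The matter terms are
\begin{align}
W&=\nu\Big(\frac{U}{\kappa}\sqrt m+\mE\Big)+\nu^i\mH_i
-\frac{\sqrt h}{2\kappa}\left(\nu^2-m_{ij}\nu^i\nu^j+h^{ij}m_{ij}-2\right)\ ,
\label{W}\\
\mE&=\frac{p^2+m_{ij}Q^{ij}}{2\sqrt m}+\frac{\sqrt m}{2}m^{ij}Y_{ij}\ ,\qquad
\mH_i=p_AD_i\phi^A+F^a_{ij}E^{aj}\ ,
\end{align}
where, with $B^{ai}=\frac12\epsilon^{ijk}F^a_{jk}$,
\begin{align}
U&=\lambda+\kappa V\ , & p^2&=K^{AB}p_Ap_B\ ,\nonumber\\
Y_{ij}&=K_{AB}D_i\phi^AD_j\phi^B\ , & Q^{ij}&=E^{ai}E^{aj}+B^{ai}B^{aj}\ .
\end{align}

The ten auxiliary fields $\nu,\nu^i,m_{ij}$ appear only in $W$, and without
derivatives. We can therefore work at one point and choose coordinates in which
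$h_{ij}=\delta_{ij}$ there. Their equations of motion are
\begin{align}
&\nu=U\sqrt m+\kappa\mE\ ,\qquad \nu^i=-\kappa\, m^{ij}\mH_j\ ,\label{eqnu}\\
&\delta^{ij}=\nu^2m^{ij}-\kappa\nu\,(\mE m^{ij}+\Sigma^{ij})+\nu^i\nu^j\ ,\qquad
\Sigma^{ij}\equiv-2\frac{\partial\mE}{\partial m_{ij}}\ ,\label{eqm}
\end{align}
where the first equation was used to remove $U$ from the last. By a
\emph{solution} we always mean one with $\nu>0$ and with $m_{ij}$ positive
definite. We call it \emph{nondegenerate} if the Hessian of $W$ in the ten
auxiliary fields is invertible. The matter Hamiltonian $\mH$ is the value of $W$
on a solution. Unless stated otherwise we assume $U>0$.

We use bold letters for the matrices $m_{ij},Y_{ij},Q^{ij}$ and for the column
vector with components $\mH_i$. We write $|\bH|^2=\delta^{ij}\mH_i\mH_j$ and
$|\bH|_m^2=m^{ij}\mH_i\mH_j$. The Cauchy-Schwarz inequality in a frame
orthonormal for $m_{ij}$ gives
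\begin{equation}\label{dec}
\mE\geq|\bH|_m\ .
\end{equation}

The function $W$ is a nondegenerate quadratic in $\nu^i$, so we can eliminate
$\nu^i$ at once. It is essential for what follows to keep the lapse, and to
replace it by the ratio of the two volume elements
$s=\nu\sqrt m=\sqrt{-g}/\sqrt{-q}$. Then $W$ becomes a function $G(s,\bm)$ with
\begin{equation}\label{G}
\kappa G=1+Us-\frac12\Big(\frac{s^2}{m}+\tr\bm+\kappa^2|\bH|_m^2\Big)
+\kappa\frac{s\,\mE}{\sqrt m}\ .
\end{equation}
Solutions are the stationary points of $G$ with $s>0$, $\bm>0$. They are
nondegenerate exactly when the Hessian of $G$ is invertible.

We need one property of this Hessian that holds for both signs of $\kappa$. If we
also impose the first equation in (\ref{eqnu}) we get
\begin{equation}\label{Fdef}
\kappa G=1+\frac12\big(\mF(\bm)-\tr\bm\big)\ ,\qquad
\mF=(U\sqrt m+\kappa\mE)^2-\kappa^2|\bH|_m^2\ .
\end{equation}
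Take a solution and pass to a basis in which $\bm=1$ and $\bH$ points along the
first axis. This multiplies the density $\mF$ by a positive constant. Consider
the straight line $\bm(r)=\diag(1,r,r)$. Along it $|\bH|_m$ is constant, the term
$h^{ij}m_{ij}$ is affine in $r$, and
\begin{equation}
U\sqrt m+\kappa\mE=\alpha r+\beta+\frac{\gamma}{r}\ ,
\end{equation}
where
\begin{equation*}
\alpha=U+\frac\kappa2Y_{11}\ ,\quad
\beta=\frac\kappa2(Y_{22}+Y_{33}+Q^{22}+Q^{33})\ ,\quad
\gamma=\frac\kappa2(p^2+Q^{11})\ .
\end{equation*}
Clearly $\beta\gamma\geq0$. Also $\alpha>0$: for $\kappa>0$ this follows from
$U>0$, and for $\kappa<0$ it follows from $\nu>0$, that is from
$\alpha+\beta+\gamma>0$. Hence
\begin{equation}\label{posdir}
\frac{d^2\mF}{dr^2}\Big|_{r=1}=2\alpha^2+4\beta\gamma+6\gamma^2>0\ .
\end{equation}
The second derivative along a curve through a stationary point is the Hessian
evaluated on the tangent vector. So (\ref{posdir}) shows that \emph{at every
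solution the Hessian of $\kappa G$ has a positive direction}.

When it is convenient we set $\kappa=\pm1$ at fixed $U$. This is achieved by
rescaling $p_A,D_i\phi^A,E^{ai},B^{ai}$ by $|\kappa|^{1/2}$ and $W$ by $|\kappa|$.

\subsection{Negative Coupling}\label{neg}
For $\kappa=-1$ the function (\ref{G}) is
\begin{equation}\label{Gneg}
G=-1-Us+\frac12\left[\frac{s^2+sp^2+s\tr(\bm\bQ)}{m}+\tr\bm
+\tr\big(\bm^{-1}(s\bY+\bH\bH^T)\big)\right]\ .
\end{equation}
We first fix $s>0$ and use the standard convexity of traces and determinants
along the curves
\begin{equation}\label{geo}
\bm(t)=\bm^{1/2}e^{t\bX}\bm^{1/2}\ ,\qquad \bX=\bX^T\neq0\ .
\end{equation}
Any two positive matrices are joined by such a curve. In an eigenbasis of $\bX$
each term in the square bracket in (\ref{Gneg}) is a sum of exponentials of $t$
with non-negative coefficients. The term $\tr\bm(t)$ has a strictly positive
second derivative, and so $G$ does too. Moreover $s^2/m+\tr\bm$ tends to infinity
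when $\bm$ leaves every compact set of positive matrices. Therefore $G(s,\cdot)$
has exactly one stationary point $\bm(s)$, and it is a minimum with positive
definite Hessian. By the implicit function theorem $\bm(s)$ is analytic.
Solutions now correspond to stationary points of the function of one variable
\begin{equation}
\Phi(s)=G(s,\bm(s))=\min_{\bm>0}G(s,\bm)\ .
\end{equation}

At a stationary point, $\Phi''$ is the minimum of the Hessian of $G$ over all
vectors $(\delta s,\delta\bm)$ with $\delta s=1$. By (\ref{posdir}) this Hessian
has a negative direction. That direction has $\delta s\neq0$, because the $\bm$
block is positive. Thus $\Phi''<0$ at every stationary point. Two strict maxima
would be separated by a local minimum, so there is at most one stationary point.
It is nondegenerate, since the determinant of the Hessian of $G$ is $\Phi''$
times the determinant of the $\bm$ block.

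It remains to show that a stationary point exists. Choose the first axis along
$\bH$. Then $|\bH|_m\geq|\bH|/\sqrt{m_{11}}$ and $m\leq m_{11}m_{22}m_{33}$. With
$\nu=s/\sqrt m$ and (\ref{dec}) we find
\begin{align}
G+1+Us&\geq\frac12(\nu+|\bH|_m)^2+\frac12\tr\bm\nonumber\\
&\geq\sqrt{m_{11}}\,(\nu+|\bH|_m)+\sqrt{m_{22}m_{33}}\nonumber\\
&\geq|\bH|+\frac{s}{\sqrt{m_{22}m_{33}}}+\sqrt{m_{22}m_{33}}
\ \geq\ |\bH|+2\sqrt s\ .
\end{align}
In particular
\begin{equation}\label{lowneg}
\Phi(U^{-2})\geq|\bH|-1+\frac1U\ .
\end{equation}
On the other hand, the trial matrix
$\bm=\diag(|\bH|+s^{1/4},s^{1/4},s^{1/4})$ in (\ref{Gneg}) gives
$\limsup_{s\to0}\Phi\leq|\bH|-1$. The trial matrix $\bm=\sqrt s\cdot1$ gives
$\Phi\leq-Us+O(\sqrt s)$ for $s\to\infty$. Both limits lie strictly below
(\ref{lowneg}), so $\Phi$ attains its maximum at some $s\in(0,\infty)$.

The solution is unique and nondegenerate, and hence analytic in the data. Finally,
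if $U\leq0$ the first equation in (\ref{eqnu}) gives $\nu\leq0$. We have proved
the following.

\medskip\noindent
{\bf (I)} \emph{Let $\kappa<0$. Where $U\leq0$ the equations
(\ref{eqnu}), (\ref{eqm}) have no solution. Where $U>0$ they have exactly one
solution for all values of $h_{ij},p_A,D_i\phi^A,E^{ai},B^{ai}$. This solution is
nondegenerate and real analytic in these variables and in $U,K_{AB}$. The matter
Hamiltonian is}
\begin{equation}\label{maxmin}
\mH=\max_{s>0}\ \min_{\bm>0}\ G(s,\bm)\ .
\end{equation}

In Dirac's language, the ten auxiliary equations and the ten momenta conjugate to
the auxiliary fields are second class constraints, and their bracket matrix never
changes rank.

\subsection{Scalar Fields and Positive Coupling}\label{pos}
Without gauge fields the matrix equation can be solved explicitly. For either sign
of $\kappa$ we write (\ref{G}) as
\begin{equation}\label{Psi}
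\kappa G=1+Us-\frac12\Psi\ ,\qquad
\Psi=\frac{s\varrho}{m}+\tr\bm-\tr(\bm^{-1}\bZ)\ ,
\end{equation}
where
\begin{equation}
\varrho=s-\kappa p^2\ ,\qquad \bZ=\kappa s\bY-\kappa^2\bH\bH^T\ .
\end{equation}
Variation of $\bm$ and of $s$ gives
\begin{align}
&\bm^2-c\,\bm+\bZ=0\ ,\qquad c\,m=s\varrho\ ,\label{quad}\\
&2U=\frac{s+\varrho}{m}-\kappa\tr(\bm^{-1}\bY)\ ,\label{eqs}
\end{align}
where the second relation in (\ref{quad}) defines $c$. Since
$\tr(\bm^{-1}\bZ)=3c-\tr\bm$, the Hamiltonian is
\begin{equation}\label{Hexact}
\kappa\mH=1+Us+c-\tr\bm\ .
\end{equation}
For $\kappa<0$ we have $c>0$ and $\bZ\leq0$, so the only positive root of
(\ref{quad}) is
\begin{equation}\label{root}
\bm=\frac12\left(c+\sqrt{c^2-4\bZ}\right)\ .
\end{equation}
The six equations for $m_{ij}$ are thereby reduced to two equations for the
numbers $s$ and $c$.

For $\kappa>0$ we now show that the same root works in an explicit domain. Let $y$
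be the largest eigenvalue of $\kappa h^{ik}Y_{kj}$, let $a=\kappa U^2p^2/h$, and
assume
\begin{equation}\label{domain}
8y^2+256\,a\,y^3<1\ .
\end{equation}
We set $\kappa=1$ and consider $s>s_1\equiv p^2/(1-8y^2)$. This is equivalent to
$\varrho>8y^2s$. The Cauchy-Schwarz inequality $\bH\bH^T\leq p^2\bY$ gives
\begin{equation}\label{Zbounds}
0\leq\bZ\leq sy\ ,\qquad \varrho\,\bH\bH^T\leq p^2\bZ\ .
\end{equation}
Hence the largest eigenvalue $z$ of $\bZ$ obeys $8z^2<s\varrho$.

With $\bm$ given by (\ref{root}), the product $c\,m$ is strictly increasing and
unbounded for $c\geq2\sqrt z$. At $c=2\sqrt z$ it is at most $c^4/2=8z^2$. So
$c\,m=s\varrho$ has exactly one root $c>2\sqrt z$, and this defines an analytic
matrix $\bm(s)$. Its eigenvalues satisfy $c/2<m_1\leq m_2\leq m_3\leq c$, and
therefore
\begin{equation}\label{m1}
s\varrho\leq c^3m_1<8m_1^4\ .
\end{equation}
The second derivative of $\Psi$ along (\ref{geo}) at $\bm(s)$ is
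\begin{equation}
c\,(\tr\bX)^2+\tr\big((2\bm-c)\bX^2\big)>0\ .
\end{equation}
Thus the $\bm$ block of the Hessian of $G$ is negative definite. Let
$\Phi(s)=G(s,\bm(s))$. Repeating the argument of subsection \ref{neg} with
reversed signs, we see from (\ref{posdir}) that $\Phi''>0$ at every stationary
point. So there is at most one stationary point in $(s_1,\infty)$, and it is
nondegenerate.

To prove existence we examine the sign of
\begin{equation}
2\Phi'=2U-\frac{s+\varrho}{m}+\tr(\bm^{-1}\bY)
=2U-\frac c\varrho-\frac cs+\frac{3c-\tr\bm+|\bH|_m^2}{s}\ .
\end{equation}
By (\ref{m1}) we have $m>(s\varrho/8)^{3/4}$, so the first expression is positive
for large $s$. The largest eigenvalue of $\bm^{-1}\bZ$ is $c-m_1$, so
(\ref{Zbounds}) gives $\varrho|\bH|_m^2\leq p^2(c-m_1)$. Using
$p^2/(s\varrho)=1/\varrho-1/s$ in the second expression we obtain
\begin{equation}
2\Phi'\leq2U-\frac{m_1}{\varrho}-\frac{m_2+m_3-c}{s}
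<2U-\frac{(s\varrho/8)^{1/4}}{\varrho}\ .
\end{equation}
This is negative when $128\,U^4\varrho^3<s$. If $p^2=0$, that inequality holds for
small $s$. If $p^2>0$, then at $s=s_1$ we have $\varrho=8y^2s_1$, and the
inequality becomes $256\,U^2y^3s_1<1$. This is exactly (\ref{domain}), so it also
holds slightly above $s_1$. In both cases $\Phi'$ changes sign in $(s_1,\infty)$.

\medskip\noindent
{\bf (II)} \emph{Let $\kappa>0$, $U>0$, and let the matter consist of any number
of scalars. In the domain (\ref{domain}) there is exactly one solution of the form
(\ref{root}) with $s>\kappa p^2/(1-8y^2)$. It is nondegenerate and real analytic in
the data, and its Hamiltonian is (\ref{Hexact}).}

\medskip
The domain (\ref{domain}) is connected and allows arbitrarily large momenta. For
vanishing momenta and gradients the solution is $m_{ij}=h_{ij}/U$, $s=U^{-2}$, so
this is the branch connected to GR.

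We can now compare with the expansion in \cite{Kluson}, for either sign of
$\kappa$. Take $\lambda=1$. Let $\rho$ and $\Theta$ be the energy density and the
stress matrix that the matter would have in the metric $h_{ij}$, including $V$.
Inserting $\bm=1+\kappa\mu$ in (\ref{Fdef}) we get
\begin{equation*}
G=\rho+\frac\kappa2\Big[\frac{(\tr\mu)^2-\tr\mu^2}{2}
+\tr\big(\mu(\rho-\Theta)\big)+\rho^2-|\bH|^2\Big]+O(\kappa^2)\ .
\end{equation*}
The bracket is stationary at $\mu=\frac12(\tr\Theta-\rho)-\Theta$, and so
\begin{equation}
\mH=\rho+\frac\kappa4\Big(T_{\mu\nu}T^{\mu\nu}-\frac12(T^\mu_{\ \mu})^2\Big)
+O(\kappa^2)\ ,
\end{equation}
where $T_{\mu\nu}$ has components $\rho,\bH,\Theta$. The correction is the operator
known from $T\bar T$-like flows \cite{MNT,BKSS}. The truncated action in
\cite{Kluson} does not contain the terms with $\Theta$, because it omits the shift
$\kappa\mu$, which contributes at the same order.

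\subsection{One Scalar Field}\label{one}
Let us now find all solutions for data of the form $p_A=p\,e_A$,
$\partial_i\phi^A=\xi_ie^A$, where $e^A$ is a unit vector and the gauge fields
vanish. This is the general case for $n=1$, $d=0$, and it is a special case for
every $n$ and $d$. We write $a=\kappa U^2p^2$ and $b=\kappa\xi^2$.

Here $\bZ=\kappa\varrho\,\xi\xi^T$. By (\ref{quad}) it commutes with $\bm$, and
with the first axis along $\xi$ we get $\bm=\diag(m_1,c,c)$. In particular $c>0$
and $\varrho>0$. The equations (\ref{quad}), (\ref{eqs}) become
\begin{equation}
m_1(c-m_1)=\varrho\,b\ ,\qquad c^3m_1=s\varrho\ ,\qquad
2U=\frac cs+\frac{m_1}{\varrho}\ .
\end{equation}
The last one is solved by $c=U(1+u)s$ and $m_1=U(1-u)\varrho$ with $-1<u<1$. The
second then gives
\begin{equation}
s=\frac{\sigma(u)}{U^2}\ ,\qquad \sigma(u)\equiv(1+u)^{-3/2}(1-u)^{-1/2}\ .
\end{equation}
The first equation and the condition $\varrho>0$ take the form
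\begin{equation}\label{equ}
b=P(u)\equiv2u(1-u)\sigma(u)+a(1-u)^2\ ,\qquad \sigma(u)>a\ .
\end{equation}
Conversely, every $u\in(-1,1)$ that obeys (\ref{equ}) gives a solution. From
(\ref{Hexact}) its Hamiltonian is
\begin{equation}\label{Hone}
\mH=U(1-u)p^2+\frac1\kappa\Big(1-\frac{\sigma(u)}{U}\Big)\ .
\end{equation}

Let $\kappa>0$, so that $a,b\geq0$. We have
\begin{equation}
P'=2(1-u)\big(\omega(u)-a\big)\ ,\qquad
\omega(u)\equiv\frac{1-2u}{1-u^2}\,\sigma(u)\ ,
\end{equation}
and
\begin{equation}
\frac{\sigma'}{\sigma}=\frac{2u-1}{1-u^2}\ ,\qquad
\omega'=-\frac{3(1-2u+2u^2)}{(1-u^2)^2}\,\sigma<0\ .
\end{equation}
The function $\omega$ decreases from $+\infty$, with $\omega(0)=1$ and
$\omega(\frac12)=0$. So $P$ rises from $-\infty$ to a single maximum at the point
$u_f\leq\frac12$ where $\omega(u_f)=a$, and then falls to $0$ as $u\to1$. The
function $\sigma$ diverges at both ends of the interval, has its only minimum at
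$u=\frac12$, and obeys $\sigma(0)=1$.

If $a<1$, then $u_f>0$ and $\sigma(u_f)>\omega(u_f)=a$. The whole rising part of
$P$ is then allowed by (\ref{equ}), and the largest possible $b$ is
$b_*=P(u_f)$. In parametric form,
\begin{equation}\label{bstar1}
a=\omega(u)\ ,\qquad b_*=\frac{(1+2u^2)(1-u)^{1/2}}{(1+u)^{5/2}}\ ,\qquad
0<u\leq\frac12\ .
\end{equation}

If $a\geq1$, then $\sigma=a$ at two points $u_-\leq0$ and $u_+>\frac12$, and the
interval $[u_-,u_+]$ is excluded. We have $u_-\leq u_f$, because
$\omega\geq\sigma$ for $u\leq0$. At the two points,
$P(u_\pm)=\sqrt{(1-u_\pm)/(1+u_\pm)}$, so $P(u_+)<1\leq P(u_-)$. The supremum of
the possible values of $b$ is therefore $b_*=P(u_-)$, where $m_1$ tends to zero.
Eliminating $u_-$ we find
\begin{equation}\label{bstar2}
(1+b_*^2)^2=4a\,b_*\ ,\qquad b_*\geq1\ .
\end{equation}

In both cases all $u$ close to $1$ are allowed. They give a second solution for
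small $b>0$.

\medskip\noindent
{\bf (III)} \emph{Let $\kappa>0$, $U>0$, and let $b_*(a)$ be given by
(\ref{bstar1}) for $a<1$ and by (\ref{bstar2}) for $a\geq1$. For the data of this
subsection the branch connected to GR exists for $0\leq b<b_*(a)$, with
Hamiltonian (\ref{Hone}). There is no solution on any branch for $b>b_*(a)$, and
there are exactly two solutions for small $b>0$. Consequently, for every $n\geq1$
and $d\geq0$, the auxiliary metric can be eliminated for all data with $U>0$ if
and only if $\kappa<0$.}

\medskip
For $a=0$, equation (\ref{equ}) is the relation found in \cite{AOOR}, and
$b_*(0)=2/\sqrt{27}\approx0.385$ is the maximal gradient found there. The
condition (\ref{domain}), which holds for any number of fields, gives
$y<1/\sqrt8\approx0.354$ at $a=0$. It is thus within ten per cent of the best
possible bound on $y$.

The same formulas show why (I) cannot be obtained from the Lagrangian. For
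$\kappa<0$ and $\xi=0$, equation (\ref{equ}) gives $|a|=2u(1-u^2)^{-3/2}$, so $u$
grows from $0$ to $1$ with $|p|$. The velocity is
$\partial\mH/\partial p=sp/m=U(1-u)p$. Its square is
$2u(1-u)\sigma(u)/|\kappa|$, which has a maximum at $u=\frac12$. The Lagrangian is
therefore a double-valued function of the velocity, although $\mH$ is a
single-valued function of the momentum.

\subsection{Algebra of Constraints}
After the elimination the action (\ref{Scan}) contains the constraints
\begin{equation}
\mD=\mC+\mH\ ,\qquad \mD_i=\mC_i+\mH_i\ ,\qquad \mG^a\ .
\end{equation}
The equations that determine the solutions (I)--(III) are covariant, so $\mH$ is a
gauge invariant scalar density. The $\mG^a$ generate gauge transformations, and
the $\mD_i$ generate spatial diffeomorphisms up to a gauge transformation. Hence
all brackets that involve $\mG^a$ or $\mD_i$ have their usual form.

It remains to compute the bracket of two Hamiltonian constraints. Its form is
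expected from general covariance \cite{Teitelboim}, and we now verify it directly.
We write $\mD[f]=\int d^3x\,f\,\mD$. Terms in which neither smearing function is
differentiated cancel by antisymmetry. Since $\mH$ contains no derivatives of
$h_{ij}$ and $\mC$ contains no derivatives of $\pi^{ij}$, the mixed brackets of
$\mC$ and $\mH$ drop out. The bracket of $\mC$ with itself is that of GR. For the
matter part we get
\begin{equation}
\{\mH[f_1],\mH[f_2]\}=\int d^3x\,(f_1\partial_jf_2-f_2\partial_jf_1)\,J^j\ ,
\end{equation}
where
\begin{equation}
J^j=\frac{\partial\mH}{\partial(D_j\phi^A)}\frac{\partial\mH}{\partial p_A}
+M^{ajk}\frac{\partial\mH}{\partial E^{ak}}\ ,
\end{equation}
and $M^{ajk}=-M^{akj}$ is defined by $\delta\mH=\frac12M^{ajk}\delta F^a_{jk}$.

Because $W$ is stationary in the auxiliary fields, these derivatives can be
computed from (\ref{W}) at fixed $\nu,\nu^i,m_{ij}$. Moving spatial indices with
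$m_{ij}$ we have
\begin{align}
\frac{\partial\mH}{\partial p_A}&=\frac{\nu K^{AB}p_B}{\sqrt m}+\nu^iD_i\phi^A\ ,&
\frac{\partial\mH}{\partial(D_j\phi^A)}&=\nu\sqrt m\,K_{AB}D^j\phi^B+\nu^jp_A\ ,
\nonumber\\
\frac{\partial\mH}{\partial E^{ak}}&=\frac{\nu E^a_k}{\sqrt m}+\nu^iF^a_{ik}\ ,&
M^{ajk}&=\nu\sqrt m\,F^{ajk}+\nu^jE^{ak}-\nu^kE^{aj}\ .
\end{align}
The definition of $\Sigma^{jk}$ gives
\begin{equation}
\mE m^{jk}+\Sigma^{jk}=\frac{(p^2+E^{al}E^a_l)\,m^{jk}-E^{aj}E^{ak}}{\sqrt m}
+\sqrt m\,\big(Y^{jk}+F^{ajl}F^{ak}{}_l\big)\ .
\end{equation}
Multiplying out the derivatives and comparing with this expression, we find
\begin{equation}
J^j=\nu^2m^{jk}\mH_k+\nu\,(\mE m^{jk}+\Sigma^{jk})\,m_{kl}\nu^l+\nu^j\nu^k\mH_k\ .
\end{equation}
By (\ref{eqnu}) we have $m_{kl}\nu^l=-\kappa\mH_k$. So $J^j$ is precisely the right
side of (\ref{eqm}) contracted with $\mH_k$. Restoring a general $h_{ij}$, this
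means $J^j=h^{jk}\mH_k$.

\medskip\noindent
{\bf (IV)} \emph{On every smooth covariant branch of solutions, in particular on
those of (I) and (II), the constraints are first class and}
\begin{equation}
\{\mD[f_1],\mD[f_2]\}=\int d^3x\,(f_1\partial_jf_2-f_2\partial_jf_1)\,h^{jk}\mD_k\ .
\end{equation}

The usual counting then gives $2+n+2d$ degrees of freedom per point.

\subsection{Positivity of Energy}
Our last goal is the inequality
\begin{equation}\label{bound}
\mH\geq\sqrt{h^{ij}\mH_i\mH_j}+\sqrt h\,\frac{U-1}{\kappa U}\ .
\end{equation}
It does not follow from (\ref{dec}) alone, since energy conditions need not pass
from one metric to the other \cite{DS}. For $\kappa<0$ we have already proved it:
it is (\ref{lowneg}) combined with (\ref{maxmin}).

For the solution (II) we set $\kappa=1$ and fix $s>s_1$. Let $\Psi_*(\bZ)$ be the
value of $\Psi$ at the root (\ref{root}), with $s$ and $\varrho$ held fixed. By
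subsection \ref{pos} it is defined and analytic for all $\bZ\geq0$ whose largest
eigenvalue obeys $8z^2<s\varrho$, and this set is convex. Stationarity in $\bm$
gives $\delta\Psi_*=-\tr(\bm^{-1}\delta\bZ)$, so $\Psi_*$ decreases when $\bZ$
increases.

Put $\bZ_1=\varrho\,\bH\bH^T/p^2$ and $b=|\bH|^2/p^2$, both being zero if $p^2=0$.
Then $b\leq y<\frac12$, and $0\leq\bZ_1\leq\bZ$ by (\ref{Zbounds}). For $\bZ_1$ the
root is $\diag(x_*,c,c)$ with $x_*>\sqrt{\varrho b}$ and $c^3x_*=s\varrho$. Hence
\begin{equation}
\Psi_*(\bZ)\leq\Psi_*(\bZ_1)=\chi(x_*)\ ,\qquad
\chi(x)\equiv3\Big(\frac{s\varrho}{x}\Big)^{1/3}+x-\frac{\varrho b}{x}\ .
\end{equation}
By (\ref{quad}) we have $\chi'(x_*)=0$, and $\chi$ is convex in $\ln x$ for
$x\geq\sqrt{\varrho b}$. So $\chi(x_*)\leq\chi(x)$ for all such $x$. We choose $x$
according to the value of $\eta=\varrho/s$.

If $\eta\geq b$ we can take $x=\varrho/\sqrt s$, which gives
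\begin{equation}
\chi=4\sqrt s-\frac{p^2}{\sqrt s}-b\sqrt s\leq4\sqrt s-2|\bH|\ .
\end{equation}
If $\eta<b$ we take $x=\sqrt{\varrho b}$, which gives
\begin{equation}
\chi+2|\bH|=\sqrt s\left[3(\eta/b)^{1/6}+2\sqrt{(1-\eta)b}\right]\ .
\end{equation}
For $\eta\leq b<\frac12$ the derivative of the bracket with respect to $\eta$ is at
least $1/(2b)-\sqrt{b/(1-b)}>0$. The bracket is therefore at most its value at
$\eta=b$, which is $3+2\sqrt{b(1-b)}\leq4$.

In both cases $\Psi_*\leq4\sqrt s-2|\bH|$. Then (\ref{Psi}) gives
\begin{equation}
\mH\geq1+Us-2\sqrt s+|\bH|\geq1-\frac1U+|\bH|\ ,
\end{equation}
which is (\ref{bound}).

Now let $\lambda=1$ and $V\geq0$. The last term in (\ref{bound}) equals
$\sqrt h\,V/U$ and is non-negative. The equations $\mD=\mD_i=0$ are then the
Einstein constraints with a source whose energy density is not smaller than the
norm of its momentum density. The positive energy theorem \cite{SY,Witten,PT}
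states that complete asymptotically flat data on an orientable three-manifold
without boundary, with an integrable source of this kind, have ADM energy and
momentum satisfying $E_{ADM}\geq|P_{ADM}|$. We conclude:

\medskip\noindent
{\bf (V)} \emph{The Hamiltonians of (I) and (II) obey (\ref{bound}). Let
$\lambda=1$ and $V\geq0$, and consider a complete asymptotically flat solution
$(h_{ij},\pi^{ij})$ of the constraints on an orientable three-manifold without
boundary, with integrable $\mH$. If the matter data lie everywhere in the domain
of (I), or everywhere in the domain of (II), then $E_{ADM}\geq|P_{ADM}|$.}

\medskip
The ADM energy of $m_{ij}$ is the same as that of $h_{ij}$ whenever the difference
$m_{ij}-h_{ij}$ is $o(1/r)$ and its first derivatives are $o(1/r^2)$. By
analyticity of the solution this is the case when $V$ and the matter stress tensor
decay at these rates.

\section{Conclusion}\label{third}
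We have found that the canonical form of Born-Infeld inspired gravity exists
globally for one sign of the coupling only. For $\kappa<0$ the theory with
arbitrary scalar and Yang-Mills fields is GR with the analytic matter Hamiltonian
(\ref{maxmin}) on the whole region $\lambda+\kappa V>0$ of phase space. For
$\kappa>0$ the construction of \cite{Kluson} is valid for scalars in the domain
(\ref{domain}), and for one scalar it fails beyond the curve
(\ref{bstar1}), (\ref{bstar2}). In the domains of (I) and (II) the constraints obey
the Dirac algebra, and the total energy is non-negative for $\lambda=1$ and
$V\geq0$.

Two questions remain open. For $\kappa>0$ with several scalars we have only a
sufficient condition, and with gauge fields we have no explicit domain, so the
exact boundary in these cases is still to be found. Further, we have not studied
well-posedness of the evolution equations. It does not follow from (I), since
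subsection \ref{one} shows that for $\kappa<0$ the Hamiltonian stops being convex
in the momentum at $u=\frac12$. It would be interesting to use (\ref{maxmin}) to
determine the region of hyperbolicity for general matter.

\begin{thebibliography}{99}
\bibitem{Eddington} A.~S.~Eddington, \emph{The Mathematical Theory of Relativity},
2nd ed., Cambridge University Press (1924).

\bibitem{Vollick} D.~N.~Vollick, ``Palatini approach to Born-Infeld-Einstein
theory and a geometric description of electrodynamics,'' Phys. Rev. D {\bf 69}
(2004) 064030.

\bibitem{BF} M.~Ba\~nados and P.~G.~Ferreira, ``Eddington's theory of gravity and
its progeny,'' Phys. Rev. Lett. {\bf 105} (2010) 011101.

\bibitem{Review} J.~Beltr\'an Jim\'enez, L.~Heisenberg, G.~J.~Olmo and
D.~Rubiera-Garcia, ``Born-Infeld inspired modifications of gravity,'' Phys. Rept.
{\bf 727} (2018) 1.

\bibitem{DS} T.~Delsate and J.~Steinhoff, ``New insights on the matter-gravity
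coupling paradigm,'' arXiv:1201.4989.

\bibitem{AOOR} V.~I.~Afonso, G.~J.~Olmo, E.~Orazi and D.~Rubiera-Garcia, ``A
correspondence between modified gravity and General Relativity with scalar
fields,'' arXiv:1810.04239.

\bibitem{DOO} A.~Delhom, G.~J.~Olmo and E.~Orazi, ``Ricci-Based Gravity theories
and their impact on Maxwell and nonlinear electromagnetic models,''
arXiv:1907.04183.

\bibitem{MNT} T.~Morone, S.~Negro and R.~Tateo, ``Gravity and $T\bar T$ flows in
higher dimensions,'' arXiv:2401.16400.

\bibitem{BCC} M.~Bouhmadi-L\'opez, C.-Y.~Chen and P.~Chen, ``On the Consistency of
the Wheeler-DeWitt Equation in the Quantized Eddington-inspired Born-Infeld
Gravity,'' arXiv:1810.10918.

\bibitem{MORS} G.~Mora-P\'erez, G.~J.~Olmo, D.~Rubiera-Garcia and
D.~S\'aez-Chill\'on G\'omez, ``Boundary terms and on-shell action in Ricci-based
gravity theories: the Hamiltonian formulation,'' arXiv:2406.09526.

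\bibitem{Kluson} J.~Kluso\v{n}, ``Canonical Form of Born-Infeld Inspired Gravity
Coupled to Scalar Fields,'' arXiv:2507.23424.

\bibitem{FJ} L.~D.~Faddeev and R.~Jackiw, ``Hamiltonian Reduction of Unconstrained
and Constrained Systems,'' Phys. Rev. Lett. {\bf 60} (1988) 1692.

\bibitem{Kluson2} J.~Kluso\v{n}, ``Note About Born-Infeld Inspired Gravity Coupled
Non-Minimally to Scalar Fields and Eddington Gravity with Matter,''
arXiv:2509.25939.

\bibitem{Fluids} ``Ideal Fluids In Born-Infeld Inspired Gravity,''
arXiv:2512.00942.

\bibitem{ADM} R.~Arnowitt, S.~Deser and C.~W.~Misner, ``The Dynamics of general
relativity,'' Gen. Rel. Grav. {\bf 40} (2008) 1997.

\bibitem{BKSS} N.~Brizio, M.~Kade, A.~Sfondrini and D.~P.~Sorokin, ``More on
$T\bar T$-like deformations in higher dimensions,'' arXiv:2602.24058.

\bibitem{Teitelboim} C.~Teitelboim, ``How commutators of constraints reflect the
spacetime structure,'' Annals Phys. {\bf 79} (1973) 542.

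\bibitem{SY} R.~Schoen and S.-T.~Yau, ``Proof of the positive mass theorem. II,''
Commun. Math. Phys. {\bf 79} (1981) 231.

\bibitem{Witten} E.~Witten, ``A new proof of the positive energy theorem,''
Commun. Math. Phys. {\bf 80} (1981) 381.

\bibitem{PT} T.~Parker and C.~H.~Taubes, ``On Witten's proof of the positive
energy theorem,'' Commun. Math. Phys. {\bf 84} (1982) 223.
\end{thebibliography}
\end{document}
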